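\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}

\title{Finite State Mean Field Games with Major and Minor Players\\ on Arbitrary Time Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuous time, finite state mean field games with major and minor players. Carmona and Wang constructed Nash equilibria for these games under a condition which they verified for short horizons. We prove that equilibria exist for every horizon, with no monotonicity, convexity or smallness assumption, provided the players can remember the jumps of the major player and coordinate on a public signal. Without the signal, $\varepsilon$-equilibria exist for every $\varepsilon>0$, but we exhibit a game with Lipschitz coefficients which has no exact equilibrium. We then derive approximate Nash equilibria for the game with $N$ minor players. They use no signal and withstand all history dependent deviations. When the Hamiltonians have Lipschitz minimizers, their error is of order $1/N$ instead of the known $1/\sqrt N$.
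\end{abstract}

\section{Introduction}

In a mean field game with a major player, one agent keeps a macroscopic influence on a large population of small ones. Its state acts on the population as a common noise whose law is chosen strategically. This paper is about the continuous time, finite state version of these games, formulated by Carmona and Wang \cite{CW}. Their Theorem 6 gives an equilibrium in Lipschitz feedback strategies. It requires an a priori Lipschitz bound on the value functions (their Hypothesis 9), which they check for short horizons. Their Theorem 10 shows that such an equilibrium is a $C/\sqrt N$-Nash equilibrium of the game with $N$ minor players, among feedback deviations with a prescribed Lipschitz constant. We ask what is true when the horizon is arbitrary.

Major players were introduced by Huang \cite{Huang}, and Nash equilibria for the whole system were studied in \cite{CZ,LL,CCP1}. For diffusion models, the master equations have been solved in short time \cite{CCP2,MZZ}. Long horizons were reached by Delarue and Mou \cite{DM} and by Meynard \cite{Meynard}. Both works assume a monotonicity condition and a sufficiently strong Brownian noise on the major player, and both also obtain uniqueness. In discrete time, where the major player has finitely many histories, relaxed equilibria are constructed in \cite{YZZZ}, and the rate $1/\sqrt N$ for equi-Lipschitz policies is proved in \cite{Cui}. For an uncontrolled common noise, weak equilibria of diffusion models were constructed in \cite{CDL}. For finite state games with common shocks at random times, equilibria adapted to the shocks were obtained in \cite{NS} for short horizons. We know of no existence theorem for general continuous time games with a major player which avoids both monotonicity and smallness.

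We prove three results. First, an equilibrium exists for every horizon if the players may use the past of the major player and a public signal, and $\varepsilon$-equilibria exist without the signal (Theorem \ref{th:exist}). We need neither convex action sets, nor unique minimizers, nor the no-extinction condition of \cite{CW}. For short horizons and Lipschitz minimizers, the construction returns a Lipschitz feedback equilibrium. Second, the signal cannot be dispensed with. There is a game satisfying all the hypotheses of \cite{CW} except the ninth which has no equilibrium adapted to the path of the major player (Theorem \ref{th:counter}). Third, for every horizon the mean field solution yields approximate Nash equilibria of the finite game, without signal and against arbitrary deviations (Theorem \ref{th:nash}). The error is $C/\sqrt N$ in general, and $C/N$ under the Lipschitz assumptions of \cite{CW}. The rate $1/N$ also holds for the equilibria of \cite{CW} themselves. It has been obtained before in special models, see \cite{FB} for a trading game; here it requires no differentiability. As in the results of \cite{CW}, the jump rates of the minor players may depend on the state of the major player but not on its action. Their costs may depend on both.

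Several of our tools come from the theory of stochastic games. Self-generating sets of values are due to Abreu, Pearce and Stacchetti \cite{APS}, and sets of values were used for mean field games in \cite{Averboukh,IZ}. Public randomization was used to restore existence in \cite{HRR}. The closest work is that of Levy \cite{Levy13}, who combined differential inclusions and a public signal for continuous time games with finitely many players and states. In our setting, the distribution of the population is an additional continuous state. It turns the inclusion into a two-point boundary value problem, whose right-hand side involves the unknown set of values. Our counterexample borrows from Levy and McLennan \cite{LM} and Levy \cite{Levy21} the idea of forcing oscillations by means of a function which agrees with a Lipschitz function only on a null set.

Sections \ref{se:finite} and \ref{se:mfg} describe the finite game and the mean field game. Section \ref{se:sets} develops dynamic programming for sets of values, and Section \ref{se:exist} deduces the existence of equilibria. The counterexample is in Section \ref{se:counter}. Section \ref{se:chaos} returns to the finite game. Three technical proofs are collected in an appendix.

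\section{The Game with Finitely Many Players}\label{se:finite}

Fix $T>0$. The major player has states $k,l\in S_0=\{1,\dots,M^0\}$ and actions in $A_0$. The minor players have states $i,j\in S=\{1,\dots,M\}$ and actions in $A$. The sets $A_0$ and $A$ are nonempty separable metric spaces. We write $\cP\subset\R^M$ for the set of probability vectors and $|\cdot|$ for the maximum norm. For $t\in[0,T]$, $a^0\in A_0$, $a\in A$ and $x\in\cP$, the jump rates, running costs and terminal costs are
\[
\begin{array}{llll}
\text{major player:}& q^0(t,k,l,a^0,x),& f^0(t,k,a^0,x),& g^0(k,x),\\[2pt]
\text{minor players:}& q(t,i,j,a,k,x),& f(t,i,a,k,a^0,x),& g(i,k,x).
\end{array}
\]

\begin{hypothesis}\label{hy:basic}
These six functions are bounded, continuous, and Lipschitz in $x$ uniformly in the other variables. The matrices $q^0$ and $q$ have nonnegative off-diagonal entries and zero row sums.
\end{hypothesis}

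With $N$ minor players, the states are $X^0_t,X^1_t,\dots,X^N_t$, and $\mu^N_t\in\cP$ is the empirical distribution of $X^1_t,\dots,X^N_t$. Initial states are deterministic. A strategy $\beta^n$ of player $n$ is any predictable function of the history of all $N+1$ states. The major player jumps to $l$ at rate $q^0(t,X^0_{t-},l,\beta^0_t,\mu^N_{t-})$, player $n\ge1$ jumps to $j$ at rate $q(t,X^n_{t-},j,\beta^n_t,X^0_{t-},\mu^N_{t-})$, and no two players jump together. The costs are
\begin{align*}
J^{0,N}&=\E\Big[\int_0^Tf^0(t,X^0_t,\beta^0_t,\mu^N_t)\,dt+g^0(X^0_T,\mu^N_T)\Big],\\
J^{n,N}&=\E\Big[\int_0^Tf(t,X^n_t,\beta^n_t,X^0_t,\beta^0_t,\mu^N_t)\,dt+g(X^n_T,X^0_T,\mu^N_T)\Big].
\end{align*}
A profile is an \emph{$\varepsilon$-Nash equilibrium} if no player can lower its cost by more than $\varepsilon$ by changing its own strategy.

Bounded predictable intensities determine a unique law on the canonical space of a marked point process \cite{Jacod}, so these costs are well defined. We often use the \emph{compensation formula}: the expected sum of a bounded predictable function over the jumps equals its expected integral against the intensity. It implies that if the total intensity is at most $\Lambda$, the number of jumps has second moment at most $\Lambda T+(\Lambda T)^2$.

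For $v\in\R^{M^0}$ and $v\in\R^M$ respectively, define the Hamiltonians
\begin{align*}
H^0(t,k,x,v;a^0)&=f^0(t,k,a^0,x)+\sum_lq^0(t,k,l,a^0,x)v_l,\\
H(t,i,k,a^0,x,v;a)&=f(t,i,a,k,a^0,x)+\sum_jq(t,i,j,a,k,x)v_j .
\end{align*}

\begin{hypothesis}\label{hy:min}
For every $R\geq0$ there are compact sets $A_0^R\subset A_0$ and $A^R\subset A$ with the following property. Whenever $|v|\le R$, $H^0$ attains its minimum over $A_0$ at some point of $A_0^R$. Whenever $|v|\le R$ and $a^0\in A_0^R$, $H$ attains its minimum over $A$ at some point of $A^R$.
\end{hypothesis}

This is automatic for compact, and in particular finite, action sets. Hypotheses \ref{hy:basic} and \ref{hy:min} are in force throughout. The next one, which implies Hypothesis \ref{hy:min}, is used only where stated.

\begin{hypothesis}\label{hy:lip}
The coefficients are Lipschitz in all their variables. The Hamiltonians have unique minimizers $\hat\alpha^0(t,k,x,v)$ and $\hat\alpha(t,i,k,a^0,x,v)$, which are Lipschitz on $\{|v|\le R\}$ for every $R$.
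\end{hypothesis}

All three hypotheses follow from Hypotheses 1--8 of \cite{CW} together with the bounds on the coefficients used there. The letter $C$ denotes constants depending only on $T$, $M$, $M^0$ and the bounds and Lipschitz constants in the hypotheses being used.

\section{Mean Field Game Formulation with a Public Signal}\label{se:mfg}

We let the players react to a public signal $u$, uniformly distributed on $[0,1)$. As with relaxed controls, the signal is thought of as being renewed so fast that only averages over $u$ enter the drifts and running costs. When the major player jumps, the current value of the signal is recorded. The \emph{public history} is the marked point process $(\tau_n,X^0_{\tau_n},u_n)_{n\ge1}$ of the jump times of the major player, its new states and the recorded signals. Fix an initial condition $(k,x)\in S_0\times\cP$.

\medskip\noindent\textbf{The population.}
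A population strategy is a family $\alpha_t(u)=(\alpha^i_t(u))_{i\in S}\in A^M$, jointly measurable in $u$ and for the predictable $\sigma$-field of the public history. It prescribes the action of a minor player in each state. For every public history, it determines a flow in $\cP$ through the Lipschitz equation
\begin{equation}\label{eq:flow}
\dot\mu_t=\int_0^1b(t,X^0_t,\mu_t,\alpha_t(u))\,du,\quad\mu_0=x,\qquad\text{where}\quad b_j(t,k,x,\ba)=\sum_ix_i\,q(t,i,j,a^i,k,x)
\end{equation}
for $\ba=(a^1,\dots,a^M)\in A^M$.

\medskip\noindent\textbf{The major player.}
A strategy $\alpha^0_t(u)\in A_0$ has the same measurability. Starting from $X^0_0=k$, jumps to $l\ne X^0_{t-}$ with recorded signal in $du$ occur with intensity
\begin{equation}\label{eq:rate0}
q^0(t,X^0_{t-},l,\alpha^0_t(u),\mu_t)\,du .
\end{equation}
The cost is
\begin{equation}\label{eq:cost0}
J^0(\alpha^0,\alpha)=\E\Big[\int_0^T\!\!\int_0^1f^0(t,X^0_t,\alpha^0_t(u),\mu_t)\,du\,dt+g^0(X^0_T,\mu_T)\Big].
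\end{equation}
A change of $\alpha^0$ changes the law of the public history, and therefore that of $\mu$.

\medskip\noindent\textbf{The representative minor player.}
Its strategy $\beta_t(u)\in A$ may also depend predictably on the past of its own state $X$. This state starts from $i$, never jumps together with $X^0$, and jumps to $j\neq X_{t-}$ at rate
\begin{equation}\label{eq:rate}
\int_0^1q(t,X_{t-},j,\beta_t(u),X^0_{t-},\mu_t)\,du .
\end{equation}
The cost is
\begin{equation}\label{eq:cost}
J^i(\alpha^0,\alpha,\beta)=\E\Big[\int_0^T\!\!\int_0^1f(t,X_t,\beta_t(u),X^0_t,\alpha^0_t(u),\mu_t)\,du\,dt+g(X_T,X^0_T,\mu_T)\Big].
\end{equation}
We write $\beta=\alpha$ for the strategy $\beta_t=\alpha_t^{X_{t-}}$. Under this strategy, $X$ is a Markov chain conditionally on the public history, and its conditional law is $\mu_t$ if $X_0$ has law $x$.

\begin{definition}
A pair $(\alpha^0,\alpha)$ is an $\varepsilon$-equilibrium if, for all $\beta^0$, $\beta$ and $i\in S$,
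\[
J^0(\alpha^0,\alpha)\le J^0(\beta^0,\alpha)+\varepsilon,\qquad J^i(\alpha^0,\alpha,\alpha)\le J^i(\alpha^0,\alpha,\beta)+\varepsilon .
\]
It is an equilibrium if $\varepsilon=0$. It is strong if $\alpha^0$ and $\alpha$ depend neither on $u$ nor on the recorded signals.
\end{definition}

The word \emph{strong} is used as in \cite{CDL}: everything is then adapted to the path of $X^0$. Lipschitz feedback functions $\phi^0(t,k,x)$ and $\phi(t,i,k,x)$ define strong strategies, and for them we recover the dynamics and costs of \cite{CW}.

\section{Dynamic Programming for Sets of Values}\label{se:sets}

Let $\bar f=\max(\|f^0\|_\infty,\|f\|_\infty)$ and $\bar g=\max(\|g^0\|_\infty,\|g\|_\infty)$. Set
\[
R(t)=\bar g+(T-t)\bar f,\qquad R=R(0),\qquad\cW=[-R,R]^{1+M},\qquad\cZ=[0,T]\times S_0\times\cP\times\cW .
\]
In a point $p=(t,k,x,w)\in\cZ$, the number $w^0$ stands for the remaining cost of the major player, and $w^i$ for that of a minor player in state $i$. At time $T$ these costs form the vector $\bg(k,x)=(g^0(k,x),g(1,k,x),\dots,g(M,k,x))$. We call a set $K$ \emph{full} if it is a compact subset of $K_0=\{p\in\cZ:|w|\le R(t)\}$ and contains a point $(t,k,x,w)$ for every $(t,k,x)$.

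A \emph{decision} is a triple $d=(a^0,\ba,z)\in A_0^R\times(A^R)^M\times\cW^{M^0}$. Here $z_l$ is the vector of costs which will apply if the major player now jumps to $l$. For $a^0\in A_0$ and $a\in A$, put
\begin{align*}
h^0(p,a^0,z)&=f^0(t,k,a^0,x)+\sum_{l\ne k}q^0(t,k,l,a^0,x)(z_l^0-w^0),\\
h^i(p,a^0,a,z)&=H\big(t,i,k,a^0,x,(w^j)_{j\in S};a\big)+\sum_{l\ne k}q^0(t,k,l,a^0,x)(z^i_l-w^i).
\end{align*}
For a full set $K$, let $\cD_K(p)$ be the set of decisions such that
\begin{itemize}
\item[(D1)] $z_k=w$, and $(t,l,x,z_l)\in K$ for all $l\ne k$;
\item[(D2)] $a^0$ minimizes $h^0(p,\cdot,z)=H^0(t,k,x,(z^0_l)_l;\cdot)$ over $A_0$;
\item[(D3)] $a^i$ minimizes $h^i(p,a^0,\cdot,z)$ over $A$, for all $i\in S$.
\end{itemize}
Choosing $z$, then $a^0$, then $\ba$, we see that $\cD_K(p)$ is nonempty. The three conditions are closed, so $\cD_K$ has a compact graph. Define
\begin{gather*}
B(p,d)=\Big(b(t,k,x,\ba),\,-h^0(p,a^0,z),\,\big(-h^i(p,a^0,a^i,z)\big)_{i\in S}\Big)\in\R^{2M+1},\\
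F_K(p)=\operatorname{conv}\{B(p,d):d\in\cD_K(p)\}.
\end{gather*}
By Carath\'eodory's theorem, convex combinations of $2M+2$ terms suffice. Hence $F_K$ also has a compact graph.

\begin{definition}
A $K$-path from $p=(s,k,x,w)\in\cZ$ is a Lipschitz map $\gamma_t=(x_t,w_t)$ from $[s,T]$ to $\cP\times\cW$ such that
\[
\gamma_s=(x,w),\qquad\dot\gamma_t\in F_K(t,k,\gamma_t)\ \text{ for a.e. }t,\qquad w_T=\bg(k,x_T).
\]
We denote by $\Gamma(K)$ the set of points from which there is a $K$-path. A full set $K$ is self-generating if $K\subset\Gamma(K)$.
\end{definition}

A path describes the game for as long as the major player stays in state $k$. The following lemma is proved in the appendix.

\begin{lemma}\label{le:bvp}
If $K$ is full, then so is $\Gamma(K)$. If paths are extended by a constant on $[0,s]$, the pairs $(p,\gamma)$, where $\gamma$ is a $K$-path from $p$, form a compact subset of $\cZ\times C([0,T];\R^{2M+1})$.
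\end{lemma}

\begin{proposition}\label{pr:K}
There is a full set $\cK$ such that $\Gamma(\cK)=\cK$.
\end{proposition}

\begin{proof}
Put $K_{n+1}=\Gamma(K_n)$. These sets are full by Lemma \ref{le:bvp}. They decrease, because $K_1\subset K_0$ and $\Gamma$ preserves inclusions. By compactness, $\cK=\bigcap_nK_n$ is full. Moreover $\Gamma(\cK)\subset K_{n+1}$ for all $n$, so $\Gamma(\cK)\subset\cK$.

Conversely, let $p=(s,k,x,w)\in\cK$. For each $n$ there is a $K_n$-path from $p$, and it is a $K_m$-path for all $m\le n$. By Lemma \ref{le:bvp}, a subsequence converges to some $\gamma$ which is a $K_m$-path from $p$ for every $m$. Thus, for a.e.\ $t$ and every $m$, $\dot\gamma_t$ is a convex combination of $2M+2$ vectors $B((t,k,\gamma_t),d)$ with $d\in\cD_{K_m}(t,k,\gamma_t)$. Fix such a $t$, and let $m\to\infty$ along a subsequence for which the weights and the decisions converge. The limiting decisions lie in $\bigcap_m\cD_{K_m}(t,k,\gamma_t)=\cD_\cK(t,k,\gamma_t)$. So $\gamma$ is a $\cK$-path and $p\in\Gamma(\cK)$.
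\end{proof}

To turn a self-generating set into strategies, we select paths and decisions.

\begin{definition}
Let $K$ be self-generating and $\delta\ge0$. A $\delta$-plan on $K$ assigns to each $p=(s,k,x,w)\in K$ a $K$-path $\gamma^p=(x^p,w^p)$ from $p$ and decisions $d^p_t(u)\in\cD_K(t,k,\gamma^p_t)$, for $t\in[s,T]$ and $u\in[0,1)$. These are required to be Borel functions of $(p,t,u)$ and to satisfy
\begin{equation}\label{eq:plan}
\Big|\gamma^p_t-\gamma^p_s-\int_s^t\!\!\int_0^1B\big((r,k,\gamma^p_r),d^p_r(u)\big)\,du\,dr\Big|\le\delta,\qquad s\le t\le T .
\end{equation}
The plan is strong if its decisions do not depend on $u$.
\end{definition}

\begin{proposition}\label{pr:plan}
Every self-generating set carries a $0$-plan, and a strong $\delta$-plan for every $\delta>0$.
\end{proposition}

The proof is in the appendix. The signal realizes the convex combinations in $F_K$, and in a strong plan it is replaced by a rapidly oscillating function of time.

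\section{Existence of Nash Equilibria}\label{se:exist}

A plan and a point $p_0=(0,k,x,w)\in K$ define strategies as follows. Given a public history, put $\tau_0=0$ and
\[
p_n=\big(\tau_n,\,l,\,x^{p_{n-1}}_{\tau_n},\,z_l\big),
\]
where $l=X^0_{\tau_n}$ and $z$ is the last component of $d^{p_{n-1}}_{\tau_n}(u_n)$. By (D1), $p_n\in K$. We call $p_n$ the \emph{current point} during $[\tau_n,\tau_{n+1})$, and we set
\begin{align*}
(m_t,W_t)&=\gamma^{p_n}_t,\qquad P_t=(t,X^0_t,m_t,W_t),&&\tau_n\le t<\tau_{n+1},\\
(\alpha^0_t(u),\alpha_t(u),z_t(u))&=d^{p_n}_t(u),&&\tau_n<t\le\tau_{n+1}.
\end{align*}
The process $m$ is continuous, $W_T=\bg(X^0_T,m_T)$, and $(\alpha^0,\alpha,z)$ is predictable. The same construction can be started at any time $t_0$, from a current point whose time coordinate is at most $t_0$.

The following verification lemma will serve for the finite game as well.

\begin{lemma}\label{le:verif}
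Follow a $\delta$-plan from time $t_0$. On some filtered probability space, let $y$ be an adapted c\`adl\`ag process in $\cP$, and let $\beta^0_t(u)$, $\beta_t(u)$ be predictable. Suppose that the public history and $X$ have no common jumps and have the intensities \eqref{eq:rate0} and \eqref{eq:rate}, with $(\beta^0_t,y_{t-})$ in place of $(\alpha^0_t,\mu_t)$, and that $X_{t_0}=i$. Let $I^0$ and $I$ be the costs \eqref{eq:cost0} and \eqref{eq:cost} on $[t_0,T]$, with $(\beta^0,y)$ in place of $(\alpha^0,\mu)$. Then
\begin{align*}
I^0&=W^0_{t_0}+\E\int_{t_0}^T\!\!\int_0^1\big[h^0(P_t,\beta^0_t,z_t)-h^0(P_t,\alpha^0_t,z_t)\big]\,du\,dt+e^0,\\
I&=W^i_{t_0}+\E\int_{t_0}^T\!\!\int_0^1\big[h^{X_t}(P_t,\beta^0_t,\beta_t,z_t)-h^{X_t}(P_t,\alpha^0_t,\alpha^{X_t}_t,z_t)\big]\,du\,dt+e,
\end{align*}
where $|e^0|+|e|\le C(\delta+\sup_t\E|y_t-m_t|)$.
\end{lemma}

\begin{proof}
Consider the process $W_t^{X_t}$. By \eqref{eq:plan}, between two consecutive jumps of $(X^0,X)$ its increment is
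\[
-\iint h^{X_t}(P_t,\alpha^0_t,\alpha^{X_t}_t,z_t)\,du\,dt
\]
up to an error $2\delta$. The expected number of such intervals is at most $C$. A jump of $X$ from $i'$ to $j$ adds $W^j_{t-}-W^{i'}_{t-}$. A jump of $X^0$ to $l$ with signal $u$, while $X$ is at $i'$, adds $z^{i'}_{t,l}(u)-W^{i'}_{t-}$.

By the compensation formula, the expected sum of these jumps plus the expected running cost equals $\E\iint h^{X_t}(P_t,\beta^0_t,\beta_t,z_t)\,du\,dt$, except that $f$, $q$ and $q^0$ are evaluated at $y_t$ instead of $m_t$. Likewise, $W_T^{X_T}=g(X_T,X^0_T,m_T)$ is the terminal cost with $m_T$ instead of $y_T$. Since $W$ and $z$ are bounded by $R$, these substitutions cost at most $C\sup_t\E|y_t-m_t|$. This proves the second formula. The same argument applied to $W^0_t$ proves the first.
\end{proof}

\begin{theorem}\label{th:exist}
Assume Hypotheses \ref{hy:basic} and \ref{hy:min}. For every horizon $T$ and every initial condition $(k,x)$, there is a vector $w$ with $(0,k,x,w)\in\cK$. For every such $w$:
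\begin{itemize}
\item[(i)] there is an equilibrium with costs $J^0=w^0$ and $J^i=w^i$, $i\in S$;
\item[(ii)] for every $\varepsilon>0$, there is a strong $\varepsilon$-equilibrium whose costs are within $\varepsilon$ of $w$.
\end{itemize}
\end{theorem}

\begin{proof}
Such a $w$ exists because $\cK$ is full. Let $(\alpha^0,\alpha)$ come from a $\delta$-plan on $\cK$ started at $(0,k,x,w)$, and let $\nu$ be the number of jumps of $X^0$. By \eqref{eq:plan}, $m$ solves the integral form of \eqref{eq:flow} up to an error $\delta(1+\nu)$. Gronwall's lemma gives $|\mu_t-m_t|\le C\delta(1+\nu)$ for every public history. So $\E|\mu_t-m_t|\le C\delta$ under every strategy of the major player.

Apply Lemma \ref{le:verif} with $y=\mu$. By (D2), the first integrand is nonnegative, and it vanishes for $\beta^0=\alpha^0$. By (D3), if $\beta^0=\alpha^0$ the second integrand is nonnegative, and it vanishes for $\beta=\alpha$. Hence
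\begin{align*}
J^0(\beta^0,\alpha)&\ge w^0-C\delta,&|J^0(\alpha^0,\alpha)-w^0|&\le C\delta,\\
J^i(\alpha^0,\alpha,\beta)&\ge w^i-C\delta,&|J^i(\alpha^0,\alpha,\alpha)-w^i|&\le C\delta .
\end{align*}
Both statements now follow from Proposition \ref{pr:plan}.
\end{proof}

Since Lemma \ref{le:verif} applies from any time and any current point, the equilibrium in (i) remains an equilibrium after every public history.

We now relate the construction to feedback strategies. Assume Hypothesis \ref{hy:lip}. Call a Lipschitz function $V:[0,T]\times S_0\times\cP\to\cW$ a \emph{Lipschitz value} if its graph $K$ is full and, from each point of $K$, there is a $K$-path with $w_t=V(t,k,x_t)$ for all $t$. Along such a path, (D1)--(D3) force $z_l=V(t,l,x_t)$, and the actions are given by the Lipschitz feedback functions
\begin{equation}\label{eq:feedback}
\begin{aligned}
\phi^0(t,k,x)&=\hat\alpha^0\big(t,k,x,(V^0(t,l,x))_{l\in S_0}\big),\\
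\phi(t,i,k,x)&=\hat\alpha\big(t,i,k,\phi^0(t,k,x),x,(V^j(t,k,x))_{j\in S}\big).
\end{aligned}
\end{equation}
These paths and decisions form a strong $0$-plan. By the proof above, $(\phi^0,\phi)$ is a strong equilibrium.

The equilibria of \cite[Theorem 6]{CW} are of this kind. Indeed, their cost functions $V$ are Lipschitz and satisfy \eqref{eq:feedback}, by Proposition 3 and Corollary 1 there. If $x_t$ is the flow generated by $\phi$ while the major player stays at $k$, conditioning on the first jump of $(X^0,X)$ shows that $w_t=V(t,k,x_t)$ satisfies $\dot w^i_t=-h^i$ for $0\le i\le M$.

\begin{proposition}\label{pr:short}
Under Hypothesis \ref{hy:lip}, if $T$ is small enough, then $\cK$ is the graph of a Lipschitz value. The equilibrium of Theorem \ref{th:exist}(i) is then given by \eqref{eq:feedback}.
\end{proposition}

\begin{proof}
Take $T\le1$; the constants below do not depend on $T$. Let $L$ be a Lipschitz constant of $\bg$ in $x$. Let $\omega\ge0$ be the maximum of $|w-w'|-(L+1)|x-x'|$ over all pairs $(s,k,x,w),(s,k,x',w')\in\cK$.

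Take $\cK$-paths $\gamma,\gamma'$ from such a pair and put $\Delta_t=|x_t-x'_t|$. The paths stay in $\cK$, because their tails are $\cK$-paths and $\Gamma(\cK)=\cK$. For $d\in\cD_\cK(p)$, Hypothesis \ref{hy:lip} makes $B(p,d)$ a Lipschitz function of $(x,w,z)$. Therefore $|\dot\gamma_t-\dot\gamma'_t|\le C(\Delta_t+\omega)$, and Gronwall's lemma gives $\Delta_t+\omega\le e^{CT}(\Delta_s+\omega)$. Using the terminal conditions, we obtain
\[
|w-w'|\le L\Delta_s+(L+1)CTe^{CT}(\Delta_s+\omega).
\]
If $(L+1)CTe^{CT}\le1/2$, this yields $\omega\le\omega/2$, so $\omega=0$. Thus $\cK$ is the graph of a function $V$ which is Lipschitz in $x$. It is also Lipschitz in $t$, since $V(t,k,x_t)=w_t$ along paths of bounded speed.
\end{proof}

\section{A Game without Strong Equilibrium}\label{se:counter}

\begin{theorem}\label{th:counter}
There is a game with $M^0=2$, $M=8$ and $T=2$ which satisfies Hypotheses \ref{hy:basic}--\ref{hy:lip} above and Hypotheses 1--8 of \cite{CW}, together with an initial condition from which it has no strong equilibrium. It has no Lipschitz feedback equilibrium in the sense of \cite{CW} either.
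\end{theorem}

The construction uses a classical type of function. A proof of the lemma is included in the appendix.

\begin{lemma}\label{le:erratic}
There is a continuous function $\varrho:[0,1]\to\R$ such that $\{t\in(0,1):\varrho(t)=\psi(t)\}$ is Lebesgue null for every locally Lipschitz function $\psi$ on $(0,1)$.
\end{lemma}

\noindent\textbf{The dynamics.}
Let $A_0$ be a single point and $f^0=g^0=0$. The major player starts at $1$ and jumps to the absorbing state $2$ at rate $\lambda(t)=(1-t)^+$. Its jump time $\tau$ has a positive density on $(0,1)$, and $\tau=\infty$ with the remaining probability $e^{-1/2}$.

A minor state is a pair $i=(r,\sigma)$, made of a team $r\in\{1,2,3,4\}$ and a sign $\sigma=\pm1$. Only the sign can change. Teams $1,2,3$ move before the jump and team $4$ moves after it. Accordingly, let $c_r(k)=1$ if $r\le3$ and $k=1$, or if $r=4$ and $k=2$, and let $c_r(k)=0$ otherwise.

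Write $[a]_c$ for the projection of $a$ on $[-c,c]$, and $[a]=[a]_1$. Let $\chi:[0,1]\to[0,1]$ be Lipschitz, equal to $0$ on $[0,1/400]$ and to $1$ on $[1/200,1]$. Take $A=[-1,1]$ and $f=a^2/4$. A player in state $i=(r,\sigma)$ changes sign at rate
\[
\tfrac12\,c_r(k)\,\chi(x_i)\big(1-\sigma[a]_{\chi(x_i)}\big).
\]
The only purpose of $\chi$ is to meet the no-extinction hypothesis of \cite{CW}. Put $\xi_r(x)=4(x_{(r,1)}-x_{(r,-1)})$. Initially each team has mass $1/4$, with $\xi_1=1/2$ and $\xi_2=\xi_3=\xi_4=0$.

\medskip\noindent\textbf{The terminal cost.}
Consider the closed sets
\[
E_\pm=\{(s,\xi_2,\xi_3)\in[0,1]\times\R^2:\ \pm(\xi_3-\xi_2\varrho(s))\ge0\}.
\]
The function $\Psi=\operatorname{dist}(\cdot,E_-)-\operatorname{dist}(\cdot,E_+)$ is Lipschitz and has the sign of $\xi_3-\xi_2\varrho(s)$. Let $\kappa(s)=(1-e^{-2(T-s)})/2$, which is bounded away from zero on $[0,1]$. Define the following Lipschitz functions of $x$:
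\begin{gather*}
\theta=-\log\max\{e^{-1},\min\{1,2\xi_1\}\},\qquad Y=[\xi_4/\kappa(\theta)],\\
G_1=0,\qquad G_2=1-Y^2,\qquad G_3=-Y,\qquad G_4=[Y+\Psi(\theta,\xi_2,\xi_3)].
\end{gather*}
The terminal cost is $g((r,\sigma),k,x)=-\frac12\sigma G_r(x)\mathbf 1_{\{k=2\}}$.

Team $1$ records the time of the jump, and team $4$ then plays a coordination game with outcome $Y$. Teams $2$ and $3$ anticipate this outcome. We will see that team $2$ rules out $|Y|<1$ and that team $3$ rules out $|Y|=1$.

\begin{proof}[Proof of Theorem \ref{th:counter}]
(i) \emph{The hypotheses.} All coefficients are bounded and Lipschitz, and the rate out of $i$ vanishes when $x_i<1/400$. Put $\Delta=v_{(r,-1)}-v_{(r,1)}$. Up to a term independent of $a$, the Hamiltonian in state $i=(r,\sigma)$ is
\[
\tfrac14a^2-\tfrac12c_r(k)\chi(x_i)\Delta\,[a]_{\chi(x_i)}.
\]
Its unique minimizer is $c_r(k)\chi(x_i)[\Delta]$, which is globally Lipschitz in $(x,v)$. So the stated hypotheses hold.

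All rates are at most $1$. Hence $\mu_t(i)\ge e^{-2}/16>1/200$ under any strategy, and the rate of a change of sign is always $c_r(1-\sigma a)/2$.

\smallskip
(ii) \emph{Best responses.} Suppose that $\alpha$ is the population strategy of a strong equilibrium. Let $\mu^s$ be its flow on the history $\{\tau=s\}$, and write $c_t=c_r(X^0_t)$. Define
\begin{equation}\label{eq:D}
D^r_t=\begin{cases}
e^{-c_r(2)(T-t)}G_r(\mu^\tau_T),&t\ge\tau,\\[4pt]
d_r(t):=\displaystyle\int_t^T\lambda(s)\,e^{-\int_t^s(\lambda+c_r(1))}\,e^{-c_r(2)(T-s)}G_r(\mu^s_T)\,ds,&t<\tau .
\end{cases}
\end{equation}
Then $|D^r|\le1$, $D^r_T=G_r(\mu_T)\mathbf 1_{\{\tau<\infty\}}$, and $D^r_t-\int_0^tc_sD^r_s\,ds$ is a martingale. If a player of team $r$ uses a strong strategy $\beta$, its sign is such that $\sigma_t-\int_0^tc_s(\beta_s-\sigma_s)\,ds$ is a martingale. The two processes have no common jumps, so
\[
\E[\sigma_TD^r_T]=\sigma_0D^r_0+\E\int_0^Tc_t\beta_tD^r_t\,dt .
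\]
The cost of this player is therefore
\[
-\tfrac12\sigma_0D^r_0+\tfrac14\,\E\int_0^T\big[(\beta_t-c_tD^r_t)^2-(c_tD^r_t)^2\big]\,dt .
\]
Comparing $\alpha$ with the deviation $\beta_t=c_{t-}D^r_{t-}$ shows that $\alpha^{X_t}_t=c_tD^r_t$ for a.e.\ $t$, almost surely. Conditionally on $X^0$, the player stays in its initial state with probability at least $e^{-2}$. Thus $\alpha^{(r,\sigma)}_t=c_tD^r_t$ for both signs $\sigma$. By \eqref{eq:flow}, almost surely,
\begin{equation}\label{eq:xi}
\frac{d}{dt}\xi_r(\mu_t)=c_r(X^0_t)\big(D^r_t-\xi_r(\mu_t)\big)\qquad\text{for a.e. }t .
\end{equation}
This holds on the history without jump, and on $\{\tau=s\}$ for a.e.\ $s\in(0,1)$.

If $\alpha$ comes from a Lipschitz feedback function, then \eqref{eq:D} expresses $D^r_t$ as a Lipschitz function of $(t,X^0_t,\mu_t)$. The deviation just used is then a Lipschitz feedback. So \eqref{eq:xi} also holds for an equilibrium in the sense of \cite{CW}, and it suffices to show that \eqref{eq:xi} is impossible.

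\smallskip
(iii) \emph{After the jump.} For $r\le3$, let $\xi_r(t)$ be the value of $\xi_r(\mu_t)$ on the history without jump. These teams freeze at the jump, so $\xi_r(\mu^s_T)=\xi_r(s)$. Since $G_1=0$, we have $\xi_1(s)=e^{-s}/2$ and $\theta(\mu^s_T)=s$. For team $4$, \eqref{eq:D} and \eqref{eq:xi} give $\xi_4(\mu^s_T)=\kappa(s)G_4(\mu^s_T)$. Hence the measurable function $y(s)=Y(\mu^s_T)$ satisfies
\[
y(s)=\big[y(s)+\Psi(s,\xi_2(s),\xi_3(s))\big]\qquad\text{for a.e. }s\in(0,1).
\]
It follows that
\begin{equation}\label{eq:sign}
y=\operatorname{sign}(\xi_3-\xi_2\varrho)\qquad\text{a.e. on }\{\xi_3\ne\xi_2\varrho\}.
\end{equation}

(iv) \emph{Before the jump.} On $[0,1]$ and for $r=2,3$, the functions $\xi_r$ and $d_r$ are Lipschitz, with $\xi_r(0)=d_r(1)=0$ and
\[
\dot\xi_r=d_r-\xi_r,\qquad\dot d_2=(1+\lambda)d_2-\lambda(1-y^2),\qquad\dot d_3=(1+\lambda)d_3+\lambda y .
\]
Suppose that $|y|<1$ on a set of positive measure. Then $d_2\ge0$ and $d_2(0)>0$, so $\xi_2>0$ on $(0,1]$. The function $\xi_3/\xi_2$ is locally Lipschitz on $(0,1)$, and Lemma \ref{le:erratic} gives $\xi_3\ne\xi_2\varrho$ a.e. By \eqref{eq:sign}, $|y|=1$ a.e., a contradiction.

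Hence $|y|=1$ a.e. Then $d_2=\xi_2=0$, and \eqref{eq:sign} gives $y\xi_3=|\xi_3|$ a.e. Consequently
\[
\frac{d}{dt}\Big(e^{-\int_0^t\lambda}\,\xi_3d_3\Big)=e^{-\int_0^t\lambda}\big(d_3^2+\lambda|\xi_3|\big).
\]
The product $\xi_3d_3$ vanishes at $0$ and at $1$, so $d_3\equiv0$. The equation for $d_3$ then gives $y=0$ a.e., again a contradiction.
\end{proof}

\begin{remark}
With the signal, this game has a simple equilibrium. At the jump, team $4$ heads for $Y=1$ or $Y=-1$ with probability $1/2$ each, so that $d_2=d_3=\xi_2=\xi_3=0$. Note also that the major player makes no choice. Strong equilibria can therefore fail to exist even when the common noise is a single uncontrolled shock.
\end{remark}

\section{Propagation of Chaos and Approximate Nash Equilibria}\label{se:chaos}

\subsection{Strategies for the Finite Game}

We return to the game of Section \ref{se:finite}, which has no signal. Fix a strong $\delta$-plan on a self-generating set $K$ and a point $(0,k,x,w)\in K$ with $k=X^0_0$. The processes $m,W,z,\alpha^0,\alpha$ are functions of the path of $X^0$, so every player can compute them. The major player will use an action $\tilde\alpha^0_t$, and each minor player in state $i$ an action $\tilde\alpha^i_t$. We consider three profiles.
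\begin{itemize}
\item[(a)] The plan is followed as it is: $\tilde\alpha^0_t=\alpha^0_t$ and $\tilde\alpha^i_t=\alpha^i_t$.
\item[(b)] Under Hypothesis \ref{hy:lip}, the minimizers are evaluated at the observed distribution:
\[
\tilde\alpha^0_t=\hat\alpha^0\big(t,X^0_{t-},\mu^N_{t-},(z^0_{t,l})_l\big),\qquad
\tilde\alpha^i_t=\hat\alpha\big(t,i,X^0_{t-},\tilde\alpha^0_t,\mu^N_{t-},(W^j_{t-})_j\big).
\]
\item[(c)] Under Hypothesis \ref{hy:lip}, if the plan is the $0$-plan of a Lipschitz value $V$, the players use the feedback functions \eqref{eq:feedback}: $\tilde\alpha^0_t=\phi^0(t,X^0_{t-},\mu^N_{t-})$ and $\tilde\alpha^i_t=\phi(t,i,X^0_{t-},\mu^N_{t-})$.
\end{itemize}
In case (c), constants may also depend on the Lipschitz constant of $V$. This profile is given by the formulas in (b), with last arguments modified by at most $C|\mu^N_{t-}-m_t|$. In both cases (b) and (c), the actions are within distance $C|\mu^N_{t-}-m_t|$ of those of the plan.

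A \emph{configuration} $\zeta=(p,i_1,\dots,i_N)\in K\times S^N$ consists of the current point and the states of the minor players. The prescribed actions are Borel functions of $(t,\zeta_{t-})$. So when all players conform, $\zeta_t$ is a Markov jump process with a bounded generator $\cL_t$. Let $\mu(\zeta)$ be the empirical distribution of $i_1,\dots,i_N$. For $t$ not smaller than the time coordinate of $p$, put
\[
\eta(t,\zeta)=\delta+N^{-1/2}+|\mu(\zeta)-x^p_t| .
\]

\subsection{Propagation of Chaos}

\begin{lemma}\label{le:chaos}
Start from a configuration $\zeta$ at time $t_0$, and let at most one player, major or minor, deviate from the profile. Then $\E[\eta(t,\zeta_t)^2]\le C\eta(t_0,\zeta)^2$ for all $t\in[t_0,T]$.
\end{lemma}

\begin{proof}
By the compensation formula,
\[
\mu^N_t=\mu^N_{t_0}+\int_{t_0}^t\big(b(s,X^0_s,\mu^N_s,\tilde\alpha_s)+e_s\big)\,ds+\mathcal M_t,
\]
where $|e_s|\le C/N$ accounts for a deviating minor player. The martingale $\mathcal M$ has jumps of size $1/N$ at total rate at most $CN$, so $\E|\mathcal M_t|^2\le C/N$. By \eqref{eq:plan}, $m_t$ differs from $m_{t_0}+\int_{t_0}^tb(s,X^0_s,m_s,\alpha_s)\,ds$ by at most $2\delta(1+\nu)$, where $\nu$ is the number of jumps of $X^0$ and $\E\nu^2\le C$. In each of the three cases,
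\[
|b(s,X^0_s,\mu^N_s,\tilde\alpha_s)-b(s,X^0_s,m_s,\alpha_s)|\le C|\mu^N_s-m_s|\qquad\text{for a.e. }s .
\]
We conclude by applying Gronwall's lemma to $\E|\mu^N_t-m_t|^2$.
\end{proof}

Let $f_n(t,\zeta)$ and $g_n(\zeta)$ be the running and terminal costs of player $n$ when all players conform. By Picard iteration, the linear equation
\begin{equation}\label{eq:kolm}
U^n(t,\zeta)=g_n(\zeta)+\int_t^T\big(f_n(s,\zeta)+\cL_sU^n(s,\zeta)\big)\,ds
\end{equation}
has a bounded Borel solution. By the compensation formula, $U^n(t,\zeta)$ is the remaining cost of player $n$ from $(t,\zeta)$. In particular $|U^n|\le R$.

\begin{lemma}\label{le:U}
For $\zeta=(p,i_1,\dots,i_N)$ and $1\le n\le N$,
\[
|U^0(t,\zeta)-(w^p_t)^0|+|U^n(t,\zeta)-(w^p_t)^{i_n}|\le C\eta(t,\zeta).
\]
\end{lemma}

\begin{proof}
Attach independent uniform signals to the jumps of $X^0$; a strong plan ignores them. Apply Lemma \ref{le:verif} from time $t$ with $y=\mu^N$, $X=X^n$, $\beta^0=\tilde\alpha^0$ and $\beta_s=\tilde\alpha_s^{X^n_{s-}}$. The integrands vanish in case (a), and are bounded by $C|\mu^N_s-m_s|$ in cases (b) and (c). By Lemma \ref{le:chaos}, $\E|\mu^N_s-m_s|\le C\eta(t,\zeta)$.
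\end{proof}

\subsection{Approximate Nash Equilibria}

\begin{theorem}\label{th:nash}
Let $T>0$ and $N\ge1$ be arbitrary, and put $\eta_N=\delta+N^{-1/2}+|\mu^N_0-x|$. Under each of the three profiles,
\[
|J^{0,N}-w^0|+|J^{n,N}-w^{X^n_0}|\le C\eta_N,\qquad1\le n\le N .
\]
Profile \textup{(a)} is a $C\eta_N$-Nash equilibrium. Profiles \textup{(b)} and \textup{(c)} are $C\eta_N^2$-Nash equilibria.

In particular, take $x=\mu^N_0$. For $K=\cK$ and $\delta=N^{-1/2}$, the error is at most $C/\sqrt N$ in case \textup{(a)} and $C/N$ in case \textup{(b)}. In case \textup{(c)} it is at most $C/N$.
\end{theorem}

\begin{proof}
The estimate on the costs is Lemma \ref{le:U}. For the Nash property, we compare a deviation with the remaining costs of the finite game itself, through what is known in reinforcement learning as the performance difference identity \cite{KL}.

Let player $n\geq0$ deviate to a strategy $\beta$. Write $\zeta_t=(p,X^1_t,\dots,X^N_t)$ and $\eta_t=\eta(t,\zeta_t)$. We define a vector $v_t$ of true remaining costs, the corresponding vector $\bar v_t$ of the plan, and a Hamiltonian $\mathcal H_t$.
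\begin{itemize}
\item If $n\ge1$, let $v_t(j)$ be the value of $U^n(t,\cdot)$ at the configuration obtained from $\zeta_t$ by placing player $n$ in state $j$. Put $\bar v_t(j)=W^j_t$ and $\mathcal H_t(v;a)=H(t,X^n_t,X^0_t,\tilde\alpha^0_t,\mu^N_t,v;a)$.
\item If $n=0$ and $l\ne X^0_t$, let $v_t(l)$ be the value of $U^0(t,\cdot)$ at the configuration obtained by replacing $p$ with $(t,l,m_t,z_{t,l})$. Let $v_t(X^0_t)=U^0(t,\zeta_t)$. Put $\bar v_t(l)=z^0_{t,l}$ and $\mathcal H_t(v;a)=H^0(t,X^0_t,\mu^N_t,v;a)$.
\end{itemize}
Each of these modifications of $\zeta_t$ changes $\eta$ by at most $1/N$. So Lemma \ref{le:U} gives
\begin{equation}\label{eq:vv}
|v_t-\bar v_t|\le C\eta_t\qquad\text{for a.e. }t .
\end{equation}

Let $\tilde a_t$ be the action prescribed to player $n$. In a given configuration, the deviation changes no jump rates other than those of player $n$. The compensation formula for $U^n(t,\zeta_t)$ and \eqref{eq:kolm} therefore give
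\begin{equation}\label{eq:diff}
J^{n,N}(\beta)-U^n(0,\zeta_0)=\E\int_0^T\big[\mathcal H_t(v_t;\beta_t)-\mathcal H_t(v_t;\tilde a_t)\big]\,dt,
\end{equation}
where the cost and the expectation are computed under the deviation.

In case (a), $\tilde a_t$ minimizes the Hamiltonian evaluated at $(m_t,\bar v_t)$ instead of $(\mu^N_t,v_t)$. By \eqref{eq:vv}, the two Hamiltonians differ by at most $C\eta_t$, uniformly in the action. So the integrand in \eqref{eq:diff} is at least $-C\eta_t$.

In cases (b) and (c), $\tilde a_t$ is the exact minimizer of $\mathcal H_t(\tilde v_t;\cdot)$ for a vector $\tilde v_t$ with $|\tilde v_t|\le R$ and $|\tilde v_t-\bar v_t|\le C\eta_t$. Let $a^*_t$ minimize $\mathcal H_t(v_t;\cdot)$, and let $Q_t(a)$ be the row of the rate matrix appearing in $\mathcal H_t$. Since $\mathcal H_t(\tilde v_t;\tilde a_t)\le\mathcal H_t(\tilde v_t;a^*_t)$, we have
\[
\mathcal H_t(v_t;\tilde a_t)-\mathcal H_t(v_t;a^*_t)\le\big(Q_t(\tilde a_t)-Q_t(a^*_t)\big)\cdot(v_t-\tilde v_t)\le C|v_t-\tilde v_t|^2\le C\eta_t^2 .
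\]
The middle inequality uses the Lipschitz continuity of the rates and of the minimizer. So the integrand in \eqref{eq:diff} is at least $-C\eta_t^2$.

By Lemma \ref{le:chaos}, $\E\eta_t^2\le C\eta_N^2$ under the deviation, which completes the proof.
\end{proof}

\begin{remark}
The order $1/N$ cannot be improved for profile (b). Take $T=1$ and $N$ even. Let the minor players switch between two states at rate $1$, with no control and no cost, half of them starting in each state. By the central limit theorem, $c_N=\E|\mu^N_1(1)-\frac12|$ is of order $N^{-1/2}$. Let the major player jump from $1$ to an absorbing state $2$ at rate $a^0\in[0,1]$, with $f^0=(a^0)^2/2$ and $g^0(k,x)=|x_1-\frac12|\mathbf 1_{\{k=1\}}$. Its mean field values vanish at $x=(\frac12,\frac12)$, so profile (b) prescribes $a^0=0$, at cost $c_N$. The constant action $c_N$ costs $c_N^2/2+c_Ne^{-c_N}\le c_N-c_N^2/4$.
\end{remark}

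\section{Appendix}

We use two standard results. By the Kakutani--Fan--Glicksberg theorem \cite[Corollary 17.55]{AB}, a correspondence with closed graph and nonempty convex values, from a nonempty compact convex subset of a locally convex Hausdorff space to itself, has a fixed point. By the Kuratowski--Ryll-Nardzewski theorem \cite[Theorem 18.13]{AB}, a correspondence between compact metric spaces with compact graph and nonempty values has a Borel selection.

\subsection{Proof of Lemma \ref{le:bvp}}

(i) \emph{A closure property.} On a time interval, suppose that $p^n_t\to p_t$ in $\cZ$ for every $t$, that $v^n\to v$ weakly in $L^2$, and that $v^n_t\in F_K(p^n_t)$ a.e. We claim that $v_t\in F_K(p_t)$ a.e. By Mazur's lemma, suitable convex combinations of the tails of $(v^n)$ converge to $v$ almost everywhere. Since $F_K$ has a compact graph, for each $t$ and $\varepsilon>0$ the sets $F_K(p^n_t)$ eventually lie in the closed $\varepsilon$-neighborhood of $F_K(p_t)$. This neighborhood is convex, and the claim follows.

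\smallskip\noindent
(ii) \emph{Compactness.} All $K$-paths have speed at most $C_B=\sup|B|$. By the Arzel\`a--Ascoli theorem, any sequence of pairs $(p_n,\gamma^n)$ has a subsequence converging to some $(p,\gamma)$, with $p=(s,k,x,w)$, and the derivatives converge weakly. The initial and terminal conditions pass to the limit. So does the inclusion, by (i) applied on $[s',T]$ for each $s'>s$. Hence the set of pairs is compact, and so is its projection $\Gamma(K)$.

\smallskip\noindent
(iii) \emph{A truncated problem.} Let $\pi$ denote the Euclidean projections on $\cP$ and on $\cW$. Given $(s,k,x)$, we look for a Lipschitz solution of
\begin{equation}\label{eq:trunc}
(\dot x_t,\dot w_t)\in F_K(t,k,\pi x_t,\pi w_t)\ \text{ a.e.},\qquad x_s=x,\qquad w_T=\bg(k,\pi x_T).
\end{equation}
The case $s=T$ is trivial. Otherwise, let $\mathcal V$ be the set of $v=(v^x,v^w)\in L^2([s,T];\R^{2M+1})$ with $|v_t|\le C_B$ a.e. It is convex, and it is compact and metrizable for the weak topology. For $v\in\mathcal V$, put
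\[
x_t=x+\int_s^tv^x_r\,dr,\qquad w_t=\bg(k,\pi x_T)-\int_t^Tv^w_r\,dr,
\]
and let $\Phi(v)$ be the set of $v'\in\mathcal V$ such that $v'_t\in F_K(t,k,\pi x_t,\pi w_t)$ a.e. This set is convex, and it is nonempty because $F_K$ has a Borel selection. Weak convergence of $v$ implies pointwise convergence of $(x_t,w_t)$, so $\Phi$ has a closed graph by (i). A fixed point of $\Phi$ solves \eqref{eq:trunc}.

\smallskip\noindent
(iv) \emph{The truncation is inactive.} Consider any solution of \eqref{eq:trunc}. For $y\in\cP$ and small $\varepsilon>0$, we have $y+\varepsilon b(t,k,y,\ba)\in\cP$. Hence $(x_t-\pi x_t)\cdot\dot x_t\le0$ a.e. The squared Euclidean distance from $x_t$ to $\cP$ is thus nonincreasing, and $x_t\in\cP$.

Next let $\psi_t=\max_{0\le i\le M}w^i_t-R(t)$. Take a time at which $\psi_t>0$, the inclusion holds and $\psi$ is differentiable, and let $i$ attain the maximum. Then $(\pi w_t)^i\ge(\pi w_t)^j$ for all $j$. Moreover, $(\pi w_t)^i\ge R(t)\ge z^i_l$ for $l\ne k$ and every decision satisfying (D1), since $K\subset K_0$. So $h^i\le\bar f$ for all these decisions, and $\dot\psi_t=\dot w^i_t+\bar f\ge0$. Thus $\psi^+$ is nondecreasing. As $\psi_T\le0$, we get $\psi\le0$. The symmetric argument gives $\min_iw^i_t\ge-R(t)$.

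Every solution of \eqref{eq:trunc} is therefore a $K$-path starting in $K_0$. Conversely, every $K$-path solves \eqref{eq:trunc}. Together with (ii) and (iii), this shows that $\Gamma(K)$ is full.\qed

\subsection{Proof of Proposition \ref{pr:plan}}

By Lemma \ref{le:bvp}, there is a Borel selection $p\mapsto\gamma^p$ of $K$-paths on $K$. Let $v^p_t$ be the coordinatewise upper limit of $n(\gamma^p_{(t+1/n)\wedge T}-\gamma^p_t)$. It is Borel in $(p,t)$. Where $v^p_t\notin F_K(t,k,\gamma^p_t)$, replace it by the value of a fixed Borel selection of $F_K$. For each $p$, we still have $v^p_t=\dot\gamma^p_t$ for a.e.\ $t$.

To a point $(p',v)$ of the graph of $F_K$, associate all thresholds $0=\theta_0\le\dots\le\theta_{2M+2}=1$ and decisions $d_1,\dots,d_{2M+2}\in\cD_K(p')$ such that
\[
v=\sum_j(\theta_j-\theta_{j-1})B(p',d_j).
\]
This correspondence has nonempty values and a compact graph. Apply a Borel selection at $((t,k,\gamma^p_t),v^p_t)$, and set $d^p_t(u)=d_j$ for $\theta_{j-1}\le u<\theta_j$. This defines a $0$-plan.

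Now let $\{nt\}$ denote the fractional part of $nt$. For every measurable $\theta:[s,T]\to[0,1]$ and every integrable $\varphi$,
\begin{equation}\label{eq:chatter}
\int_s^T\varphi(t)\mathbf 1_{\{nt\}<\theta(t)}\,dt\longrightarrow\int_s^T\varphi(t)\theta(t)\,dt .
\end{equation}
For constant $\theta$ this is the Riemann--Lebesgue lemma for periodic functions, and the case of simple $\theta$ follows. In general, we may take $\varphi\ge0$ and squeeze $\theta$ between two uniformly close simple functions.

Fix $p$ and replace $d^p_t(u)$ by $d^p_t(\{nt\})$. By \eqref{eq:chatter}, the left-hand side of \eqref{eq:plan} tends to $0$ for each $t$ as $n\to\infty$. The convergence is uniform, because these functions of $t$ are equi-Lipschitz. Let $n(p)$ be the first integer for which \eqref{eq:plan} holds. It is Borel in $p$, since it suffices to check rational times. The decisions $d^p_t(\{n(p)t\})$ form a strong $\delta$-plan.\qed

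\subsection{Proof of Lemma \ref{le:erratic}}

Take $\varrho(t)=\sum_{n\ge1}10^{-n}\operatorname{dist}(100^nt,\mathbb Z)$. Suppose that $E=\{\varrho=\psi\}$ has a density point $t_0\in(0,1)$. Let $I_n\ni t_0$ be an interval of length $100^{-n}/2$ on which the $n$-th term is affine. For large $n$, $E$ fills more than half of $I_n$, so there are $s,t\in E\cap I_n$ with $|t-s|\ge100^{-n}/4$.

In the difference quotient of $\varrho$ between $s$ and $t$, the $n$-th term contributes $\pm10^n$. In absolute value, the earlier terms contribute at most $10^n/9$, and the later ones at most $4\cdot100^n\cdot10^{-n}/18=2\cdot10^n/9$. Hence $|\psi(t)-\psi(s)|\ge\frac23\,10^n|t-s|$. For large $n$, this contradicts the Lipschitz property of $\psi$ near $t_0$.\qed

\begin{thebibliography}{99}

\bibitem{APS} D.~Abreu, D.~Pearce and E.~Stacchetti, \emph{Toward a theory of discounted repeated games with imperfect monitoring}, Econometrica, 58 (1990), pp.~1041--1063.

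\bibitem{AB} C.~Aliprantis and K.~Border, \emph{Infinite Dimensional Analysis}, third edition, Springer, 2006.

\bibitem{Averboukh} Y.~Averboukh, \emph{Viability analysis of the first-order mean field games}, ESAIM Control Optim. Calc. Var., 26 (2020).

\bibitem{CCP1} P.~Cardaliaguet, M.~Cirant and A.~Porretta, \emph{Remarks on Nash equilibria in mean field game models with a major player}, Proc. Amer. Math. Soc., 148 (2020); arXiv:1811.02811.

\bibitem{CCP2} P.~Cardaliaguet, M.~Cirant and A.~Porretta, \emph{Splitting methods and short time existence for the master equations in mean field games}, J. Eur. Math. Soc., 25 (2023); arXiv:2001.10406.

\bibitem{CDL} R.~Carmona, F.~Delarue and D.~Lacker, \emph{Mean field games with common noise}, Ann. Probab., 44 (2016), pp.~3740--3803.

\bibitem{CW} R.~Carmona and P.~Wang, \emph{Finite state mean field games with major and minor players}, arXiv:1610.05408, 2016.

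\bibitem{CZ} R.~Carmona and X.~Zhu, \emph{A probabilistic approach to mean field games with major and minor players}, Ann. Appl. Probab., 26 (2016), pp.~1535--1580.

\bibitem{Cui} K.~Cui, G.~Dayan{\i}kl{\i}, M.~Lauri\`ere, M.~Geist, O.~Pietquin and H.~Koeppl, \emph{Learning discrete-time major-minor mean field games}, arXiv:2312.10787, 2023.

\bibitem{DM} F.~Delarue and C.~Mou, \emph{Major-minor mean field games: common noise helps}, arXiv:2501.02627, 2025.

\bibitem{FB} L.-B.~Fiechtner and J.~Blanchet, \emph{Strategic index reconstitution: differential games, closed-loop equilibria and mean-field dynamics}, arXiv:2609.15901, 2026.

\bibitem{HRR} C.~Harris, P.~Reny and A.~Robson, \emph{The existence of subgame-perfect equilibrium in continuous games with almost perfect information: a case for public randomization}, Econometrica, 63 (1995), pp.~507--544.

\bibitem{Huang} M.~Huang, \emph{Large-population LQG games involving a major player: the Nash certainty equivalence principle}, SIAM J. Control Optim., 48 (2010), pp.~3318--3353.

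\bibitem{IZ} M.~\.{I}\c{s}eri and J.~Zhang, \emph{Set values for mean field games}, Trans. Amer. Math. Soc., 377 (2024).

\bibitem{Jacod} J.~Jacod, \emph{Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales}, Z. Wahrsch. Verw. Gebiete, 31 (1975), pp.~235--253.

\bibitem{KL} S.~Kakade and J.~Langford, \emph{Approximately optimal approximate reinforcement learning}, Proceedings of the 19th International Conference on Machine Learning, 2002.

\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, \emph{Mean-field games with a major player}, C. R. Math., 356 (2018), pp.~886--890.

\bibitem{Levy13} Y.~J.~Levy, \emph{Continuous-time stochastic games of fixed duration}, Dyn. Games Appl., 3 (2013), pp.~279--312.

\bibitem{Levy21} Y.~J.~Levy, \emph{An update on continuous-time stochastic games of fixed duration}, Dyn. Games Appl., 11 (2021).

\bibitem{LM} Y.~J.~Levy and A.~McLennan, \emph{Corrigendum to ``Discounted stochastic games with no stationary Nash equilibrium: two examples''}, Econometrica, 83 (2015), pp.~1237--1252.

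\bibitem{Meynard} C.~Meynard, \emph{Lipschitz solutions to mean field games with a major player and applications}, arXiv:2603.15204, 2026.

\bibitem{MZZ} C.~Mou, J.~Zhang and J.~Zhou, \emph{Local well-posedness of general mean field game master equations}, arXiv:2606.29132, 2026.

\bibitem{NS} B.~A.~Neumann and F.~T.~Seifried, \emph{Finite state mean field games with common shocks}, arXiv:2404.08316, 2024.

\bibitem{YZZZ} X.~Yu, J.~Zhang, K.~Zhang and Z.~Zhou, \emph{Major-minor mean field game of stopping: an entropy regularization approach}, arXiv:2501.08770, 2025.

\end{thebibliography}

\end{document}
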